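\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[On sharp bounds for segmentation]{On sharp bounds for segmentation by energies of Kobayashi-Warren-Carter type in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 49N60, 94A08}
\keywords{total variation, fidelity, jump, Caccioppoli partition, Kobayashi-Warren-Carter energy}

\begin{abstract}
We study a Rudin-Osher-Fatemi type energy in which a jump of height $\rho$ costs $K(\rho)$, the model case being $K(\rho)=\rho/(1+\rho)$.
Giga, Kubo, Kuroda, Okamoto and Sakakibara proved that, on an interval and for continuous data, its minimizers have finitely many jumps and are constant between them.
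We prove that, for strongly concave $K$, all minimizers take finitely many values in every dimension and for all bounded data.
We bound the measure of the jump set with the best constant, which is $1/4$ on the line, $3/8$ in the plane and $1/2$ in higher dimensions.
Under the original hypotheses on $K$ alone, finiteness fails in every dimension $n\ge2$.
On an interval these hypotheses suffice for all bounded data, as was conjectured.
There we halve the known bound for the number of jumps and show that the new constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{SIn}

This paper concerns a variant of the total variation in which a jump costs less than its height.
Throughout, $\Omega\subset\R^n$ ($n\ge1$) is a bounded Lipschitz domain.
For $u\in BV(\Omega)$ with jump set $J_u$ and one-sided traces $u^\pm$ (see \cite{AFP}), put
\[
TV_K(u)=|Du|(\Omega\setminus J_u)+\int_{J_u}K\bigl(|u^+-u^-|\bigr)\,d\Ha^{n-1}.
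\]
Given $g\in L^\infty(\Omega)$ and $\lambda>0$, we study the minimizers in $BV(\Omega)$ of
\[
TV_{Kg}(u)=TV_K(u)+\mathcal F(u),\qquad \mathcal F(u)=\frac\lambda2\int_\Omega|u-g|^2\,dx.
\]
The choice $K(\rho)=\rho$ gives the denoising model of \cite{ROF}, whose minimizer creates no jumps that are absent from the data \cite{CCN,CL}.
A singular limit of the Kobayashi-Warren-Carter energy leads instead to functions such as $K(\rho)=\rho/(1+\rho)$; see \cite{GOSU}.

Giga, Kubo, Kuroda, Okamoto and Sakakibara \cite{GKKOS} introduced the following conditions on $K\colon[0,\infty)\to[0,\infty)$.
\begin{enumerate}
\item[(K1)] $K(0)=0$, and $K$ is non-decreasing and lower semicontinuous.
\item[(K2)] Each $M>0$ admits $C_M>0$ such that
\[
K(\rho_1)+K(\rho_2)\ge K(\rho_1+\rho_2)+C_M\rho_1\rho_2\quad\text{whenever }\rho_1+\rho_2\le M.
\]
\item[(K3)] $K(\rho)/\rho\to1$ as $\rho\downarrow0$.
\end{enumerate}
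Let $c_M>0$ satisfy $K(\rho)\ge c_M\rho$ on $[0,M]$, and put $A_M=\min\{c_M/M,C_M\}$.
We write $\osc g$ for the essential oscillation of $g$.
For $\Omega=(a,b)$, $g\in C[a,b]$ and $M\ge\osc g$, it is proved in \cite[Theorem 1.1]{GKKOS} that every minimizer is piecewise constant and that its number $m$ of jumps obeys
\begin{equation}\label{EOld}
m\le\bigl[(b-a)\lambda/A_M\bigr]+1,
\end{equation}
where $[\,\cdot\,]$ is the integer part.
For $g\in L^\infty(a,b)$, at least one minimizer has these properties \cite[Corollary 1.5]{GKKS}.
That all of them do is conjectured in \cite{GKKOS} and is still stated as open in \cite{GKOS}.
The paper \cite{GKKOS} also asks about vector-valued functions and about higher dimensions, where one must first decide what replaces the number of jumps.

Our main result shows that the right quantity is $\Ha^{n-1}(J_U)$, and bounds it optimally.
For given $M,\kappa>0$, we use the condition
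\begin{enumerate}
\item[(K4)] $K(\rho)+\kappa\rho^2/2$ is concave on $[0,M]$.
\end{enumerate}
It implies the inequality in (K2) with $C_M=\kappa$.
For $K(\rho)=\rho/(1+\rho)$ it holds with $\kappa=2/(1+M)^3$.
More generally, it holds whenever $K$ comes from the Kobayashi-Warren-Carter energy with a $C^2$ single-well potential (Proposition \ref{PSuff}).

Let $\Per(E)$ be the perimeter of $E$ in $\Omega$.
Let $c_\Omega$ be a constant such that $|E|^{1-1/n}\le c_\Omega\Per(E)$ for all $E\subset\Omega$ with $0<|E|\le|\Omega|/2$.
A \emph{segment} of $U$ is a set $E\subset\Omega$ of positive measure and finite perimeter whose reduced boundary in $\Omega$ lies in $J_U$, up to an $\Ha^{n-1}$-null set.

\begin{thm}\label{TMain}
Let $g\in L^\infty(\Omega)$ and $M>\osc g$, and suppose that (K1)--(K4) hold.
Then every minimizer $U$ of $TV_{Kg}$ takes only finitely many values, and
\begin{equation}\label{EMain}
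\Ha^{n-1}(J_U)\le\gamma_n\frac{\lambda|\Omega|}{\kappa},\qquad
\gamma_1=\frac14,\quad\gamma_2=\frac38,\quad\gamma_n=\frac12\quad(n\ge3).
\end{equation}
Every segment $E$ of $U$ satisfies $\kappa\Per(E)\le\lambda|E|$, and a family of disjoint segments has at most $1+|\Omega|(c_\Omega\lambda/\kappa)^n$ members.

For each $n$, no constant smaller than $\gamma_n$ makes \eqref{EMain} valid for all $\Omega$, $g$, $\lambda$ and $M$, even for $K(\rho)=\rho/(1+\rho)$ with $\kappa=2/(1+M)^3$.
\end{thm}

One would like to dispense with (K4).
This is impossible for $n\ge2$, even if $K$ is strongly concave near the origin.

\begin{thm}\label{TCounter}
Let $n\ge2$.
There are a function $K$ satisfying (K1)--(K3) and equal to $\rho-\rho^2/2$ on $[0,1]$, a bounded Lipschitz domain $\Omega\subset\R^n$, $g\in L^\infty(\Omega)$ and $\lambda>0$ with the following property.
The energy $TV_{Kg}$ has exactly one minimizer $U$, this minimizer takes infinitely many values, and $\Ha^{n-1}(J_U)=\infty$.
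\end{thm}

On an interval no additional hypothesis is needed.
The next theorem proves the conjecture mentioned above and gives \eqref{EOld} its optimal constant.

\begin{thm}\label{TOne}
Let $g\in L^\infty(a,b)$, let $M>0$ satisfy $M\ge\osc g$, and suppose that (K1)--(K3) hold.
Then every minimizer of $TV_{Kg}$ is piecewise constant, and its number of jumps satisfies
\begin{equation}\label{EOne}
m\le\bigl[(b-a)\lambda/(2A_M)\bigr].
\end{equation}
For monotone $g$ one also has $m\le[(b-a)\lambda/(2C_M)]+1$.
In neither bound can the factor $2$ be increased, even if an additive constant is allowed and $g$ is continuous and monotone.
\end{thm}

The bound for monotone data is stated in \cite[Theorem 1.3 and Corollary 1.4]{GKKS}, and is quoted in a weaker form in \cite{GKOS}.
It is a by-product of our proof, and what we add to it is its optimality.

Finally, consider $\R^d$-valued $u$ and $g$, with Euclidean norms on vectors and matrices.
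Here $\osc g$ means the diameter of the essential range.

\begin{thm}\label{TVec}
Suppose that (K1)--(K3) hold.
\begin{enumerate}
\item[(i)] If $g\in L^\infty((a,b);\R^d)$, $M>\osc g$ and (K4) holds, then every minimizer is piecewise constant with at most $d(b-a)\lambda/(4\kappa)$ jumps.
\item[(ii)] If $n,d\ge2$, then for every $\Omega$ there is a linear map $g$ such that, for all large $\lambda$, no minimizer satisfies $|DU|(\Omega\setminus J_U)=0$.
\end{enumerate}
\end{thm}

Let us describe the method.
The proof of \eqref{EOld} in \cite{GKKOS} merges neighbouring jumps and controls the fidelity through the set where $U=g$, which requires continuity of $g$.
We compare $U$ with a \emph{random} competitor whose mean is $U$.
The expected increase of the fidelity is then a variance, and $g$ drops out.
Rounding $U$ to a grid of mesh $h$ gains a term of order $h$ on the diffuse part $|DU|(\Omega\setminus J_U)$ and loses $O(h^2)$ in the fidelity.
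Hence the diffuse part vanishes.
The competitors $U\pm\eps\varphi$ next give
\begin{equation}\label{EStab}
\kappa\int_{J_U}|\varphi^+-\varphi^-|^2\,d\Ha^{n-1}\le\lambda\int_\Omega|\varphi|^2\,dx
\end{equation}
for suitable $\varphi$ that jump only where $U$ does.
Rapidly oscillating functions of $U$ yield the constant $1/2$.
The constants $1/4$ and $3/8$ come from colouring the segments with two and four colours.

Several ingredients have precedents.
Second-order conditions were used by Nikolova \cite{N} to study edges in discrete non-convex regularization.
Rounding with an averaged shift is a standard approximation device; see for example \cite[Section 2.1]{CFI}.
Representing colours by the vertices of a simplex is familiar from \cite{KMS}.
Theorem \ref{TCounter} is proved by a calibration in the spirit of \cite{LM,ABDM}, and it is related to the observation in \cite{BW} that non-concave costs can produce cycles in branched transport.
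Other problems in which the jump cost leads to piecewise constant solutions are treated in \cite{CT} (constant cost), \cite{GP} (power cost and linear data) and \cite{IGB} (planar grain boundaries).

Two questions are not settled here.
We do not know whether (K2) together with mere concavity gives finitely many values when $n\ge2$, although it excludes a diffuse part (Lemma \ref{LDiff}).
Nor do we know whether $A_M$ can be replaced by $C_M$ for non-monotone data in Theorem \ref{TOne}.

Section \ref{SAv} contains the comparison with random competitors.
Theorems \ref{TMain}, \ref{TCounter}, \ref{TOne} and \ref{TVec} are proved in Sections \ref{SMulti}, \ref{SCounter}, \ref{SOne} and \ref{SVec}, respectively.
In Section \ref{SSuff} we verify (K4) for limits of the Kobayashi-Warren-Carter energy.

\section{Mean increase of fidelity}\label{SAv}

In this section we collect some known facts and prove our basic estimate.
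Conditions (K1)--(K3) are in force from now on.

A minimizer of $TV_{Kg}$ exists by \cite[Theorem 2.2]{GKKOS}.
Truncation does not increase $TV_K$, so every minimizer satisfies $\operatorname{ess\,inf}g\le U\le\operatorname{ess\,sup}g$.
In particular, its jumps are at most $\osc g$.
By \cite[Lemma 4.9]{GKKOS},
\begin{equation}\label{EK}
K(\rho)\le\rho-C_M\rho^2/2\quad\text{for }0\le\rho\le M.
\end{equation}
Since $K$ is monotone and subadditive, it is therefore $1$-Lipschitz.
We denote by $|Du|_K$ the measure
\[
|Du|_K(B)=|Du|(B\setminus J_u)+\int_{B\cap J_u}K\bigl(|u^+-u^-|\bigr)\,d\Ha^{n-1}.
\]
For a function of one variable, \cite[Lemma 3.3]{GKKOS} gives
\begin{equation}\label{ELine}
|Du|_K\bigl((\alpha,\beta)\bigr)\ge K\bigl(|u(\beta-0)-u(\alpha+0)|\bigr).
\end{equation}
We use the coarea formula, the chain rule and slicing of $BV$ functions as in \cite[Chapter 3]{AFP}.

\begin{lem}\label{LAv}
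Let $U$ minimize $TV_{Kg}$.
Let $v$ be a uniformly bounded random element of $BV(\Omega)$ with $\Ex v(x)=U(x)$ for a.e.\ $x$.
Then
\[
TV_K(U)-\Ex\,TV_K(v)\le\frac\lambda2\,\Ex\int_\Omega|v-U|^2\,dx.
\]
\end{lem}

\begin{proof}
By minimality,
\[
TV_K(U)-TV_K(v)\le\lambda\int_\Omega(U-g)(v-U)\,dx+\frac\lambda2\int_\Omega|v-U|^2\,dx.
\]
The first integral has mean zero.
\end{proof}

The following observation will be used for the one-dimensional examples.

\begin{lem}\label{LStep}
Let $(a,b)$ be divided into finitely many intervals, on each of which $g$ is constant.
If $U$ is a piecewise constant minimizer with $m<\infty$ jumps, then some minimizer with at most $m$ jumps is constant on each of these intervals.
\end{lem}

\begin{proof}
Suppose that $U$ jumps inside one of the intervals.
The energy is affine in the position of this jump, hence constant by minimality.
Move the jump until it meets another jump or an end of the interval.
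Merging two jumps does not increase $TV_K$, so we obtain a minimizer with fewer jumps inside the intervals.
We repeat this until none is left.
\end{proof}

\section{Minimizers for multi-dimensional data}\label{SMulti}

In this section we prove Theorem \ref{TMain}.

\subsection{Absence of a diffuse part}

For this step concavity is enough.

\begin{lem}\label{LDiff}
Suppose that $K$ is concave on $[0,M]$ for some $M>\osc g$.
Then every minimizer $U$ satisfies $|DU|(\Omega\setminus J_U)=0$.
\end{lem}

\begin{proof}
After adding a constant, we have $0\le U\le\osc g$.
Fix $0<h<M-\osc g$.
For $\tau$ uniformly distributed in $(0,1)$, put
\[
v_\tau=h\,[U/h+\tau]=h\sum_{k\ge1}\chi_{E_{k,\tau}},\qquad E_{k,\tau}=\{U\ge(k-\tau)h\}.
\]
Then $\Ex v_\tau=U$ and $|v_\tau-U|\le h$.
For a.e.\ $\tau$, the function $v_\tau$ is in $BV(\Omega)$ and takes finitely many values.

The function $U$ is approximately continuous at $\Ha^{n-1}$-a.e.\ point outside $J_U$.
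At such a point, all the sets $E_{k,\tau}$ but at most one have density $0$ or $1$.
A jump of $v_\tau$ there must have size $h$.
The coarea formula now gives
\[
\Ex|Dv_\tau|_K(\Omega\setminus J_U)
=K(h)\int_0^1\sum_{k\ge1}|D\chi_{E_{k,\tau}}|(\Omega\setminus J_U)\,d\tau
=\frac{K(h)}h|DU|(\Omega\setminus J_U).
\]

Let $x\in J_U$.
For a.e.\ $\tau$, the traces of $v_\tau$ at $x$ are $h[U^\pm(x)/h+\tau]$.
So the size of its jump lies in $[0,M]$ and has mean $|U^+(x)-U^-(x)|$.
Jensen's inequality and Fubini's theorem give $\Ex|Dv_\tau|_K(J_U)\le|DU|_K(J_U)$.
By \eqref{EK} and Lemma \ref{LAv},
\[
\frac{C_Mh}2|DU|(\Omega\setminus J_U)\le\frac\lambda2h^2|\Omega|.
\]
It remains to divide by $h$ and let $h\to0$.
\end{proof}

\subsection{Bound for the jump set}

We next specify the test functions allowed in \eqref{EStab}.

\begin{lem}\label{LStab}
Under the hypotheses of Theorem \ref{TMain}, the inequality \eqref{EStab} holds in each of the following cases.
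\begin{enumerate}
\item[(i)] $\varphi=\psi(U)$ with $\psi\in C^1(\R)$.
\item[(ii)] Both $U$ and $\varphi\in BV(\Omega)$ take finitely many values, and $\Ha^{n-1}(J_\varphi\setminus J_U)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Orient $J_U$ so that $\rho=U^+-U^->0$, and put $\eta=\varphi^+-\varphi^-$.
In both cases $|\eta|\le C\rho$ for some constant $C$.
Moreover, $D(U\pm\eps\varphi)$ is concentrated on $J_U$, by Lemma \ref{LDiff} and, in case (i), the chain rule.
For small $\eps$ the jumps $\rho\pm\eps\eta$ lie in $(0,M)$, so (K4) gives
\[
\tfrac12K(\rho+\eps\eta)+\tfrac12K(\rho-\eps\eta)\le K(\rho)-\tfrac12\kappa\eps^2\eta^2.
\]
Apply Lemma \ref{LAv} to $U\pm\eps\varphi$, each sign having probability $1/2$.
\end{proof}

In the plane we need a four colour theorem for partitions of finite perimeter.
We deduce it from the classical one \cite{AH} and the following result of Braides, Conti and Garroni \cite{BCG}.
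If $u$ is a $BV$ function on $\Omega$ with values in a finite set $Z$, then there are $u_k\in BV(\Omega;Z)$ with polyhedral jump sets such that $u_k\to u$ in $L^1$ and $\Ha^{n-1}(J_{u_k})\to\Ha^{n-1}(J_u)$.

Let $f_1,\dots,f_4\in\R^3$ be unit vectors with $f_\alpha\cdot f_\beta=-1/3$ for $\alpha\ne\beta$.

\begin{lem}\label{LCol}
Let $n=2$, and let $u\in BV(\Omega)$ take finitely many values.
Then there is $\varphi\in BV(\Omega;\{f_1,\dots,f_4\})$ such that $J_\varphi=J_u$ up to an $\Ha^1$-null set.
\end{lem}

\begin{proof}
We may suppose that $u$ takes $N\ge2$ values.
Relabel them as unit vectors $e_1,\dots,e_N$ with $e_i\cdot e_j=-1/(N-1)$ for $i\ne j$.
Take $u_k$ as above, and polygonal open sets $\Omega_k$ increasing to $\Omega$.
The regions of constancy of $u_k$ in $\Omega_k$ form a finite planar map.
A four-colouring of it is a function $\varphi_k\colon\Omega_k\to\{f_1,\dots,f_4\}$ with $J_{\varphi_k}=J_{u_k}\cap\Omega_k$ up to a finite set.
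By compactness, a subsequence converges in $L^1_{\rm loc}$ to some $\varphi\in BV(\Omega;\{f_1,\dots,f_4\})$.

To see that the limit is still a proper colouring, note that
\[
|e_i\otimes f_\alpha-e_j\otimes f_\beta|^2=2-2(e_i\cdot e_j)(f_\alpha\cdot f_\beta).
\]
This equals $d_0^2:=2-2/(3(N-1))$ if $i\ne j$ and $\alpha\ne\beta$.
It exceeds $2$ if exactly one of the two indices changes.
Lower semicontinuity of the total variation, applied to $u_k\otimes\varphi_k$, yields
\[
d_0\Ha^1(J_u\cap J_\varphi)+\sqrt2\,\Ha^1(J_u\triangle J_\varphi)
\le|D(u\otimes\varphi)|(\Omega)\le d_0\Ha^1(J_u).
\]
Since $d_0<\sqrt2$, we get $\Ha^1(J_u\triangle J_\varphi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}, except for optimality]
Apply Lemma \ref{LStab}(i) with $\psi(t)=\cos\omega t$ and with $\psi(t)=\sin\omega t$, and add the results.
With $\rho=|U^+-U^-|$, we obtain
\[
\kappa\int_{J_U}(2-2\cos\omega\rho)\,d\Ha^{n-1}\le\lambda|\Omega|.
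\]
Average over $\omega\in(0,T)$ and let $T\to\infty$.
Fatou's lemma gives
\[
2\kappa\Ha^{n-1}(J_U)\le\lambda|\Omega|.
\]
This holds for all $n$, and it is \eqref{EMain} for $n\ge3$.

A bounded $BV$ function whose derivative is concentrated on a jump set of finite measure is constant on the sets of a Caccioppoli partition \cite[Theorem 4.23]{AFP}.
Thus $U=\sum_ip_i\chi_{E_i}$ with at most countably many distinct values $p_i$ and $|E_i|>0$.
By \cite[Theorem 4.17]{AFP}, the reduced boundary of $E_i$ in $\Omega$ consists, up to a null set, of the jump points at which one trace is $p_i$.
Taking $\psi(t)=\exp(-k(t-p_i)^2)$ and letting $k\to\infty$, we find that $E=E_i$ satisfies
\begin{equation}\label{EPer}
\kappa\Per(E)\le\lambda|E|.
\end{equation}
By the definition of $c_\Omega$, a set of positive measure with this property satisfies
\begin{equation}\label{EVol}
|E|>|\Omega|/2\quad\text{or}\quad|E|\ge\bigl(\kappa/(c_\Omega\lambda)\bigr)^n.
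\end{equation}
Hence $U$ takes finitely many values.

We may now use Lemma \ref{LStab}(ii).
With $\varphi=\chi_E$, it gives \eqref{EPer} and \eqref{EVol} for every segment $E$.
The bound for the number of disjoint segments follows.

If $n=1$, let $\varphi$ be $1$ and $-1$ alternately on the intervals between the jumps.
This gives $4\kappa\Ha^0(J_U)\le\lambda|\Omega|$.
If $n=2$, add \eqref{EStab} over the three components of the function in Lemma \ref{LCol}.
Since $|f_\alpha-f_\beta|^2=8/3$ for $\alpha\ne\beta$, we obtain $\frac83\kappa\Ha^1(J_U)\le\lambda|\Omega|$.
\end{proof}

\subsection{Optimality of the constants}

We first solve a problem on a graph, and then realize the graph by a domain.

\begin{proof}[Proof of optimality in Theorem \ref{TMain}]
Let $K(\rho)=\rho/(1+\rho)$.
Take $q=2$ if $n=1$, $q=4$ if $n=2$, and any integer $q\ge2$ if $n\ge3$.
Fix $\eps\in(0,1/4)$ and $N>2q$.
For distinct $i,j\in\{1,\dots,N\}$, put $w_{ij}=(q-|i-j|)_+$.
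Put $\mu_i=2q^2(1+\eps)$ for $q\le i\le N-q+1$, and $\mu_i=q^2/\eps$ for the remaining $i$.
Define
\begin{gather*}
p_i=\frac{i\eps}N,\qquad
g_i=p_i+\frac1{\mu_i}\sum_{j\ne i}w_{ij}\operatorname{sgn}(i-j)K'(|p_i-p_j|),\\
\mathcal E(\xi)=\sum_{i<j}w_{ij}K(|\xi_i-\xi_j|)+\frac12\sum_i\mu_i(\xi_i-g_i)^2,\qquad\xi\in\R^N.
\end{gather*}
By symmetry $g_i=p_i$ for $q\le i\le N-q+1$, and $|g_i-p_i|\le\eps$ otherwise.
So the oscillation of $(g_i)$ is less than $M:=4\eps$.

A pair $i\neq j$ lies in exactly $w_{ij}$ blocks of $q$ consecutive integers, and each $i$ lies in $q$ blocks.
Within a block we have $\sum_{i<j}(\xi_i-\xi_j)^2\le q\sum_i\xi_i^2$.
Summing over the blocks gives
\[
\sum_{i<j}w_{ij}(\xi_i-\xi_j)^2\le q^2|\xi|^2.
\]
Since $K(|t|)+t^2$ is convex and $\mu_i>2q^2$, the function $\mathcal E$ is strictly convex.
By the choice of $g_i$, its unique minimizer is $p$.

We claim that there are problems whose data take the values $g_i$ and for which $\Ha^{n-1}(J_U)/(\lambda|\Omega|)$ is at least $\sum_{i<j}w_{ij}/\sum_i\mu_i$, up to an arbitrarily small error.
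This suffices, because
\[
\lim_{\eps\to0}\lim_{N\to\infty}\frac2{(1+4\eps)^3}\,\frac{\sum_{i<j}w_{ij}}{\sum_i\mu_i}=\frac{q-1}{2q}.
\]

For $n=1$, take $\lambda=1$ and $g=g_i$ on consecutive intervals of lengths $\mu_i$.
The claim follows from Lemma \ref{LStep}.

Let $n\ge2$.
The graph whose edges are the pairs with $w_{ij}>0$ can be drawn in $\R^n$ with polygonal edges and without crossings.
For $n\ge3$ this is true of any graph.
For $n=2$ and $q=4$, insert successively the vertex $i+1$ in a triangular face with vertices $i-2,i-1,i$.
Remove a short straight piece from each edge.
Thicken the remaining stars to polyhedral Lipschitz domains $R_i$ with disjoint closures and $|R_i|=\mu_i/\lambda_0$, where $\lambda_0$ is large.
We arrange that $R_i$ and $R_j$ are joined by a straight piece which meets them orthogonally at interior points of faces.

Replace this piece by a cylinder whose cross-section is a ball of measure $w_{ij}\delta$.
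For small $\delta$ we obtain a Lipschitz domain $\Omega_\delta$.
Let $\lambda=\lambda_0\delta$, $g=g_i$ on $R_i$ and $g=g_1$ elsewhere.
Then $\lambda|\Omega_\delta|=\delta(\sum_i\mu_i+o(1))$ as $\delta\to0$.

Let $U_\delta$ be a minimizer.
Compare it with the function equal to $p_i$ on $R_i$ and on the adjacent halves of the cylinders.
This gives
\begin{equation}\label{EUp}
TV_{Kg}(U_\delta)\le\delta\bigl(\mathcal E(p)+o(1)\bigr),
\end{equation}
and in particular $|DU_\delta|(R_i)=O(\delta)$.
Let $\xi_i^\delta$ be the mean of $U_\delta$ on $R_i$.
Along a subsequence, $\xi^\delta\to\xi$.
Prolong each cylinder by a fixed small length into $R_i$ and $R_j$, and call the resulting disjoint cylinders $Z_{ij}$.
The H\"older and Sobolev-Poincar\'e inequalities give
\[
\int_{Z_{ij}\cap R_i}|U_\delta-\xi_i^\delta|\,dx\le C|Z_{ij}|^{1/n}|DU_\delta|(R_i)=o(\delta).
\]
Thus $U_\delta$ takes values $\xi_i+o(1)$ and $\xi_j+o(1)$ on every line of $Z_{ij}$ parallel to its axis, except for a set of lines of measure $o(\delta)$.
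Slicing and \eqref{ELine}, together with Jensen's inequality for the fidelity, yield
\[
TV_{Kg}(U_\delta)\ge\delta\bigl(\mathcal E(\xi)-o(1)\bigr).
\]
By \eqref{EUp}, $\xi=p$.
The $p_i$ are distinct and $U_\delta$ takes finitely many values, so almost every one of these lines meets $J_{U_\delta}$.
Hence $\Ha^{n-1}(J_{U_\delta})\ge\delta(\sum_{i<j}w_{ij}-o(1))$, which proves the claim.
\end{proof}

\section{A minimizer with infinitely many segments}\label{SCounter}

In this section we prove Theorem \ref{TCounter}.
The minimizer will contain a fan of infinitely many small jumps, all ending on one large jump.

\subsection{The jump cost and a calibration}

Let $K_*(\rho)=\rho-\rho^2/2$ for $\rho\le1$ and $K_*(\rho)=1/2$ for $\rho\ge1$.
We begin with an elementary inequality.

\begin{lem}\label{LAng}
Let $A,B\in\R^2$ form an angle $\beta\in(0,\pi/2]$, and let $|A|\le K_*(x)$ and $|B|\le K_*(y)$.
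If $x+y\le(1-\cos\beta)/4$, then $|A+B|\le K_*(x+y)$.
\end{lem}

\begin{proof}
Put $X=K_*(x)\in[x/2,x]$ and $Y=K_*(y)\in[y/2,y]$.
Then
\begin{align*}
|A+B|^2&\le(X+Y)^2-2XY(1-\cos\beta)\\
&\le(X+Y)^2-2xy(X+Y)\le(X+Y-xy)^2,
\end{align*}
and $X+Y-xy=K_*(x+y)$.
\end{proof}

Let $\alpha=1/100$, and let $\delta>0$ be a sufficiently small constant.
Write $\mathbf n(\theta)=(\sin\theta,\cos\theta)$.
For $k\ge0$, put
\begin{gather*}
\theta_k=\alpha(1+2^{-k}),\qquad\rho_k=\delta4^{-k},\qquad t_k=2+\sum_{j\ge k}\rho_j,\\
P(2)=(1/2,0),\qquad P(t_k)=P(2)+\sum_{j\ge k}K_*(\rho_j)\mathbf n(\theta_j).
\end{gather*}
Define a continuous function $K$ as follows.
It equals $K_*$ on $[0,2]$, and $K(t_k)=|P(t_k)|$ for $k\ge0$.
It is affine on $[t_{k+1},t_k]$ for $k\ge1$ and on $[t_1,2+2\delta]$, and it is constant beyond $2+2\delta$.
Since
\[
0\le|P(t_k)|-|P(t_{k+1})|\le\rho_k\,\mathbf n(\theta_k)\cdot\frac{P(t_k)}{|P(t_k)|}\le3\alpha\rho_k,
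\]
$K$ is non-decreasing, and it is $3\alpha$-Lipschitz on $[1-2\delta,\infty)$.

Conditions (K1) and (K3) are clear.
To check (K2), let $x\le y$ and $\Delta=K(x)+K(y)-K(x+y)$.
If $x+y\le1$, then $\Delta=xy$.
Otherwise $y>1/2$, and $K$ is $\frac12$-Lipschitz on $[1/2,\infty)$.
So $\Delta\ge x/4$ if $x\le1/2$, while $\Delta\ge3/4-\sup K\ge1/8$ if $x>1/2$.
This proves (K2).

We shall need to vary the lowest and the highest value in the fan.
Put $\bar b=2-\delta$ and $\bar c=t_0$.
For $b$ near $\bar b$, set
\[
P(b)=P(2)-K(2-b)\,\mathbf n\bigl(\arcsin K(2-b)\bigr),
\]
so that $|P(b)|=1/2=K(b)$.
For $c$ near $\bar c$, let $P(c)$ be the point near $P(t_0)$ with
\[
|P(c)|=K(c),\qquad|P(c)-P(t_1)|=K(c-t_1).
\]
These two circles meet transversally.
Thus $P(b)$ and $P(c)$ depend smoothly on $b$ and $c$.

\begin{lem}\label{LCal}
Let $(b,c)$ be close to $(\bar b,\bar c)$, and let $S=\{b,2,c\}\cup\{t_k\mid k\ge1\}$.
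There is $\Phi\colon\R\to\R^2$ with $\Phi(0)=0$, $\Phi=P$ on $S$, and
\begin{equation}\label{ECal}
|\Phi(t)-\Phi(s)|\le K(t-s)\quad\text{for all }s\le t.
\end{equation}
\end{lem}

\begin{proof}
We first check \eqref{ECal} for $P$ on $S$.
Equality holds for consecutive points.
For the pair $t_k<t_j$ we use induction on $k-j$ and Lemma \ref{LAng}, with
\[
A=P(t_j)-P(t_{j+1}),\qquad B=P(t_{j+1})-P(t_k).
\]
Here the angle is at least $\alpha2^{-j-1}$ and $x+y\le2\delta4^{-j}$.
So the lemma applies for all $j$ if $\delta$ is small.
Letting $k\to\infty$ covers the pairs $2<t_j$.
Next, a pair $s<c$ with $2\le s<t_1$ is handled by splitting at $t_1$.
Finally, a pair $b<t$ with $t>2$ is handled by splitting at $2$.
In these two cases the angle is at least $\alpha/4$ and $x+y\le3\delta$.

Let $\Phi$ be affine between consecutive points of $S$.
When $s\le t$ each range over one such interval, $|\Phi(t)-\Phi(s)|-K(t-s)$ is a convex function on a rectangle or a triangle.
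It is non-positive at the vertices, so \eqref{ECal} holds on $[b,c]$.
Similarly $|\Phi(t)|\le K(t)$ on $[b,c]$, because $K$ is affine between consecutive points of $S$.

Put $\Phi(t)=\min(t,1)P(b)$ on $[0,b]$, and extend $\Phi$ by constants outside $[0,c]$.
Since $K$ is monotone, only the case $s\in[0,1]$, $t\le c$ remains.
If $t\le b$, then \eqref{ECal} follows from $K(\rho)\ge\min(\rho,1)/2$.
If $t\in[b,c]$, then
\begin{align*}
|\Phi(t)-\Phi(s)|&\le(1-s)|\Phi(t)|+s|\Phi(t)-P(b)|\\
&\le(1-s)K(t)+3\delta s\le K(t)-s/4\le K(t-s).\qedhere
\end{align*}
\end{proof}

\subsection{The domain and the minimizer}

We first construct $U$ in the plane.
Put $\theta_*=\arcsin K(\delta)$, and for $|\theta|\le\pi/4$ let
\[
u(\theta)=\begin{cases}
\bar b,&\theta\le\theta_*,\\
2,&\theta_*<\theta\le\alpha,\\
t_{k+1},&\theta_{k+1}<\theta\le\theta_k\quad(k\ge0),\\
\bar c,&\theta>\theta_0.
\end{cases}
\]
Let $\mathbf e(\theta)=(-\cos\theta,\sin\theta)$, so that $\mathbf e'=\mathbf n$.
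Let $\Gamma$ be the Lipschitz curve $r(\theta)\mathbf e(\theta)$ determined by
\[
r(0)=1,\qquad\frac{r'}r=-\frac{\mathbf n\cdot P(u)}{\mathbf e\cdot P(u)}.
\]
Then $P(u(\theta))$ is normal to $\Gamma$ and points to the side of the origin $O$.
This vector is close to $(1/2,0)$, and its argument is non-decreasing in $\theta$.
So $\Gamma$ is a graph $x_1=f(x_2)$ with $f$ concave.
Consequently $\Gamma$ lies in the triangle spanned by $O$ and its end points $Q_\pm$, which correspond to $\theta=\pm\pi/4$.

Replace the sides $Q_-Q_+$, $OQ_-$, $OQ_+$ by open circular arcs $\Sigma_0,\Sigma_1,\Sigma_2$ bulging outward.
We take their common radius $r_0$ so large that they bound a convex domain $T$ with three corners.
In polar coordinates about the centre of $\Sigma_i$, let $D_i$ be the annular sector $\{r_0<r<R\}$ with the same angular range as $\Sigma_i$.
Let $D_i'=D_i\cap\{r>R/2\}$.
The number $R\ge4r_0$ will be chosen below.
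Because $T$ is convex and has corners at $O$ and $Q_\pm$, the sectors $D_i$ are separated by wedges.
Hence
\[
\Omega=T\cup\bigcup_{i=0}^2(\Sigma_i\cup D_i)
\]
is a bounded Lipschitz domain.

Let $p=(p_0,p_1,p_2)=(0,\bar b,\bar c)$.
Define $U(s\mathbf e(\theta))=u(\theta)$ for $0<s<r(\theta)$, and $U=0$ on the rest of the triangle.
Put $U=p_i$ on $D_i$ and on the cap between $\Sigma_i$ and its chord.
Since $\sum\rho_k<\infty$, we have $U\in BV(\Omega)$.
Its derivative is concentrated on $\Gamma$ and on the rays with angles $\theta_*,\theta_0,\theta_1,\dots$.
Clearly $U$ takes infinitely many values and $\Ha^1(J_U)=\infty$.
Let $\nu_U$ be the unit normal to $J_U$ pointing to the side of $U^+$.
With $P(0)=0$, the construction gives
\begin{equation}\label{EEq}
P(U^+)-P(U^-)=K\bigl(|U^+-U^-|\bigr)\nu_U\quad\Ha^1\text{-a.e.\ on }J_U.
\end{equation}

The next lemma says that large sectors act like constant boundary data for $T$.

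\begin{lem}\label{LRoom}
If $R$ is large, then every $v\in BV(\Omega)$ with $-1\le v\le3$ satisfies
\[
|Dv|_K(\Sigma_i\cup D_i)\ge\int_{\Sigma_i}K(|v_T-a_i|)\,d\Ha^1.
\]
Here $v_T$ is the trace of $v$ from $T$, and $a_i$ is the mean of $v$ on $D_i'$.
\end{lem}

\begin{proof}
Let $v_D$ be the trace from $D_i$.
We slice along the radii, apply \eqref{ELine} on $(r_0,r)$, and average over $r\in(R/2,R)$ with weight $r$.
As $K$ is $1$-Lipschitz, we get
\[
\int_{D_i}\frac{r_0}r\,d|Dv|_K\ge\int_{\Sigma_i}K(|v_D-a_i|)\,d\Ha^1-\frac{\Ha^1(\Sigma_i)}{|D_i'|}\int_{D_i'}|v-a_i|\,dx.
\]
By the Poincar\'e inequality, scaling and $K(\rho)\ge c_4\rho$ on $[0,4]$, the subtracted term is at most $CR^{-1}|Dv|_K(D_i')$, with $C$ independent of $R$.
On $D_i'$ we have $1-r_0/r\ge1/2$.
Hence, for $R\ge2C$,
\[
|Dv|_K(D_i)\ge\int_{\Sigma_i}K(|v_D-a_i|)\,d\Ha^1.
\]
Add $|Dv|_K(\Sigma_i)=\int_{\Sigma_i}K(|v_T-v_D|)\,d\Ha^1$ and use subadditivity.
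\end{proof}

\begin{proof}[Proof of Theorem \ref{TCounter}]
Let $n=2$, and let $R$, $v$ and $a=(a_0,a_1,a_2)$ be as in Lemma \ref{LRoom}.
Suppose first that $a$ is close to $p$.
Take $\Phi$ from Lemma \ref{LCal} with $b=a_1-a_0$ and $c=a_2-a_0$.
By \eqref{ECal}, $\Phi$ is $1$-Lipschitz.
The chain rule \cite[Theorem 3.99]{AFP} and \eqref{ECal} show that $\operatorname{div}\bigl(\Phi(v-a_0)\bigr)\le|Dv|_K$ as measures.
Let $\nu$ be the outer normal of $T$, and put $N_i=\int_{\Sigma_i}\nu\,d\Ha^1$.
The divergence theorem in $T$, Lemma \ref{LRoom} and \eqref{ECal} give
\begin{align*}
TV_K(v)&\ge\sum_{i=0}^2\int_{\Sigma_i}\bigl\{\Phi(v_T-a_0)\cdot\nu+K(|v_T-a_i|)\bigr\}\,d\Ha^1\\
&\ge P(a_1-a_0)\cdot N_1+P(a_2-a_0)\cdot N_2=:H(a).
\end{align*}
The function $H$ is smooth near $p$.
By \eqref{EEq}, equality holds throughout for $v=U$, so $H(p)=TV_K(U)$.
Hence, with $\beta=\nabla H(p)$ and some $\Lambda>0$,
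\begin{equation}\label{EProx}
TV_K(v)\ge TV_K(U)+\beta\cdot(a-p)-\Lambda|a-p|^2.
\end{equation}
Since $TV_K\ge0$, we can enlarge $\Lambda$ so that \eqref{EProx} also holds when $a$ is not close to $p$.

Now define
\[
g=U+\sum_{i=0}^2\frac{\beta_i}{\lambda|D_i'|}\chi_{D_i'}.
\]
For large $\lambda$ we have $-1\le g\le3$, so every minimizer takes its values in $[-1,3]$.
Moreover,
\[
\mathcal F(v)-\mathcal F(U)=\frac\lambda2\int_\Omega|v-U|^2\,dx-\beta\cdot(a-p).
\]
Adding \eqref{EProx} and using Jensen's inequality, we obtain
\[
TV_{Kg}(v)-TV_{Kg}(U)\ge\Bigl(\frac\lambda2-\frac\Lambda{\min_i|D_i'|}\Bigr)\int_\Omega|v-U|^2\,dx.
\]
Thus $U$ is the only minimizer when $\lambda$ is large.

For $n\ge3$, multiply all the sets by $(0,1)^{n-2}$.
Let $U$ be independent of the new variables, and add zero components to $\Phi$.
The Poincar\'e constant of $D_i'\times(0,1)^{n-2}$ is still $O(R)$, so the same proof applies.
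\end{proof}

\section{Minimizers for bounded one-dimensional data}\label{SOne}

In this section we prove Theorem \ref{TOne}.
No concavity of $K$ is assumed.

\subsection{Bound for the number of jumps}

We first rule out fine structure.

\begin{lem}\label{LSep}
Let $M\ge\osc g$, and let $U\in BV(a,b)$ be a minimizer.
Then $DU$ is concentrated on $J_U$.
If $U$ has jumps of the same sign at $x_1<x_2$, with sizes $\rho_1,\rho_2$ and $\rho_1+\rho_2\le M$, then
\[
x_2-x_1\ge2C_M/\lambda.
\]
In particular, $U$ is piecewise constant with finitely many jumps.
\end{lem}

\begin{proof}
Suppose that the non-atomic part of $DU$ is not zero.
By symmetry, we may suppose that its positive part charges an interval $I$ with $|I|<C_M/\lambda$.
Restrict this positive part to $I$ and multiply it by a factor in $(0,1]$, so as to obtain a measure $\mu$ of mass $h\in(0,M]$.
Let $\tau$ have law $\mu/h$, and put
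\begin{equation}\label{EConc}
v_\tau(x)=U(x)-\mu\bigl((a,x)\bigr)+h\chi_{(\tau,b)}(x).
\end{equation}
Then $\Ex v_\tau=U$ and $|v_\tau-U|\le h\chi_I$.
Almost surely $\tau\notin J_U$, so $TV_K(v_\tau)=TV_K(U)-h+K(h)$.
Lemma \ref{LAv} and \eqref{EK} give $C_Mh^2\le\lambda h^2|I|$, a contradiction.

Next let both jumps be positive.
Take $v=U-\rho_1\chi_{(x_1,x_2)}$ with probability $\rho_2/(\rho_1+\rho_2)$, and $v=U+\rho_2\chi_{(x_1,x_2)}$ otherwise.
Either choice merges the two jumps and leaves the rest of $DU$ unchanged.
Since $\Ex v=U$, Lemma \ref{LAv} and (K2) give
\[
C_M\rho_1\rho_2\le\frac\lambda2\rho_1\rho_2(x_2-x_1).
\]
Negative jumps are treated in the same way.
It follows that only finitely many jumps have size at most $M/2$.
The larger ones are finite in number because $U\in BV(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TOne}, except for optimality]
We normalize $0\le g\le M$ and suppose $m\ge1$.
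Call the $m+1$ maximal intervals of constancy of $U$ its \emph{facets}.
A facet between two jumps of the same sign has length at least $2C_M/\lambda$, by Lemma \ref{LSep}.
Every other facet, including the first and the last, is a local maximum or a local minimum.
These two kinds alternate.

Consider a local maximum of length $\ell$ and value $p$.
Let $r$ be the smallest size of a jump adjacent to it.
Lowering the facet by $r$ reduces $TV_K$ by at least $K(r)\ge c_Mr$.
It raises $\mathcal F$ by at most $\frac\lambda2\ell r\bigl(r+2(M-p)\bigr)$.
Therefore
\[
\ell\ge\frac{2c_M}{\lambda s},\qquad s=r+2(M-p).
\]
Likewise, a local minimum with value $p'$ has length $\ell'\ge2c_M/(\lambda s')$, where $s'=r'+2p'$.
If $U$ is monotone between these two facets, then $r,r'\le p-p'$, so $s+s'\le2M$.
Thus
\[
\ell+\ell'\ge\frac{2c_M}\lambda\cdot\frac4{s+s'}\ge\frac{4c_M}{\lambda M}.
\]
Group the extremal facets into consecutive pairs, leaving out at most one.
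Summing the lengths gives $b-a\ge2mA_M/\lambda$, which is \eqref{EOne}.

Now let $g$ be non-decreasing.
We check that $U$ is non-decreasing.
Suppose that $U(x_0-0)>U(x_0+0)$.
Put $\gamma=g(x_0+0)$, and let $t$ be the point of $[U(x_0+0),U(x_0-0)]$ nearest to $\gamma$.
If $t\ge\gamma$, replace $U$ by $\min(U,t)$ on $(a,x_0)$.
If $t\le\gamma$, replace it by $\max(U,t)$ on $(x_0,b)$; when $t=\gamma$ we do both.
This removes the jump at $x_0$, enlarges no other jump and decreases $\mathcal F$, which is impossible.
So all $m-1$ interior facets have length at least $2C_M/\lambda$, and the bound for monotone data follows.
\end{proof}

\subsection{Optimality of the constant}

We construct a staircase whose steps have very different heights, and a cost $K$ which favours exactly those heights.
Fix $\theta\in(0,1)$ and put $\ell=1+2\theta$.
For $y\ge0$, let
\[
\sigma(y)=\max_{k=0,1,2,\dots}\{k-2(k-y)_+\},\qquad W(y)=y^2/2+\sigma(y).
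\]
Both functions are superadditive.
Moreover, $\sigma$ is $2$-Lipschitz and $0\le\sigma(y)\le y$.
It equals $0$ on $[0,1/2]$, $2y-1$ on $[1/2,1]$, and $1$ on $[1,3/2]$.
With $e_*=\theta-1/2$, we therefore have
\begin{equation}\label{EKink}
(1+\theta)x-W(x)\ge e_*+\theta|x-1|-(x-1)^2/2\quad\text{for }|x-1|\le1/2,
\end{equation}
with equality at $x=1$.

\begin{lem}\label{LCell}
There is $R>4$, depending only on $\theta$, such that the function
\[
e_R(x,y,c)=(1+\theta)x-W(x)-W(y)+Rc^2+\ell(c+x-1)^2+R(c+x+y-1)^2
\]
on $[0,\infty)^2\times\R$ satisfies $e_R\le e_*$ only at $(1,0,0)$.
\end{lem}

\begin{proof}
The two terms containing $R$ add up to at least $R(x+y-1)^2/2$.
So the sets $\{e_R\le e_*\}$ are compact for $R>4$, and they decrease as $R$ grows.
Their intersection lies in $\{c=0,\ x+y=1\}$.
There
\[
e_R-e_*=\theta y(2y-1)+2\min(y,1-y),
\]
which is positive for $0<y\le1$.
Hence, for large $R$, the set $\{e_R\le e_*\}$ lies in the region where $|x-1|\le\theta/2$ and $y\le1/2$.
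In this region, with $s=x-1$, \eqref{EKink} gives
\[
e_R-e_*\ge\theta|s|-\frac{s^2+y^2}2+\frac R2(s+y)^2\ge\theta|s|-\frac32s^2+\Bigl(\frac R2-1\Bigr)(s+y)^2.
\]
This is positive unless $s=y=0$.
In that case $e_R-e_*=(2R+\ell)c^2$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{TOne}]
Fix $m\ge1$, and take $R$ from Lemma \ref{LCell}.
For small $\eps>0$, put $\rho_k=\eps^k$ and
\[
K(\rho)=\rho-\frac{\rho^2}2-\sum_{k=1}^m\rho_k^2\,\sigma(\rho/\rho_k)\quad\text{for }0\le\rho\le1/2.
\]
Let $K$ be constant on $[1/2,\infty)$.
Then (K1) and (K3) hold.
For $M=1/2$ we may take $C_M=1$ and $c_M=1/2$, so $A_M=1$.
If $x\le y$ and $x+y>1/2$, then with $s=\min(x,1/4)$ we have
\[
K(x)+K(y)-K(x+y)\ge K(s)+K(1/2-s)-K(1/2)\ge s/4.
\]
So (K2) holds for all larger $M$ as well.

Let $\lambda=2$.
Let $(a,b)$ consist of consecutive intervals $I_0,\dots,I_m$ of lengths $\ell_0=R$, $\ell_k=\ell$ for $0<k<m$, and $\ell_m=R+\ell$.
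Put $z_0=z_{m+1}=0$ and $z_i=1-(1+\theta)\rho_i$ for $1\le i\le m$.
Define
\[
p_k=\sum_{i=1}^k\rho_i,\qquad g=p_k-\frac{z_{k+1}-z_k}{2\ell_k}\quad\text{on }I_k.
\]
We have $g<p_0$ on $I_0$, $p_{k-1}<g<p_k$ on $I_k$ for $0<k<m$, and $g>p_m$ on $I_m$.
Thus $g$ is non-decreasing, and $\osc g\le p_m+1/R\le1/2$.

Let $U$ be any minimizer which is constant on each $I_k$, say $U=p_k+X_k$ there.
It is non-decreasing, so its jumps $r_i=\rho_i+X_i-X_{i-1}$ lie in $[0,1/2]$.
Compare $U$ with the function equal to $p_k$ on $I_k$, and sum by parts.
We obtain
\begin{equation}\label{EDisc}
\sum_{i=1}^m\bigl(h_i(r_i)-h_i(\rho_i)\bigr)+\sum_{k=0}^m\ell_kX_k^2\le0,
\end{equation}
where
\[
h_i(r)=K(r)-z_ir=(1+\theta)\rho_ir-\frac{r^2}2-\sum_{k=1}^m\rho_k^2\,\sigma(r/\rho_k).
\]
We prove by induction on $j=1,\dots,m$ that, as $\eps\to0$,
\begin{equation}\label{EInd}
r_i/\rho_i\to1\quad(i\le j),\qquad r_i/\rho_j\to0\quad(i>j).
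\end{equation}
Assume this for $j-1$; nothing is assumed when $j=1$.
Put
\[
x=\frac{r_j}{\rho_j},\qquad y=\sum_{i>j}\frac{r_i}{\rho_j},\qquad
w=\sum_{i<j}\frac{r_i-\rho_i}{\rho_j},\qquad c=\frac{X_0}{\rho_j}.
\]

Let $i<j$.
The terms of $h_i$ with $k<i$ vanish at $r_i$ and at $\rho_i$.
Those with $k>i$ have Lipschitz constant $O(\eps\rho_i)$.
By \eqref{EKink},
\[
h_i(r_i)-h_i(\rho_i)\ge\tfrac12\theta\rho_i|r_i-\rho_i|.
\]
For $i\ge j$, the terms with $k<j$ vanish at $r_i$.
The superadditivity of $W$ gives
\[
\sum_{i\ge j}\bigl(h_i(r_i)-h_i(\rho_i)\bigr)\ge\rho_j^2\bigl\{(1+\theta)x-W(x)-W(y)-e_*-O(\eps)(1+x+y)\bigr\}.
\]
The last sum in \eqref{EDisc} is at least $RX_0^2+\ell X_j^2+RX_m^2$.
Dividing \eqref{EDisc} by $\rho_j^2$, we arrive at
\begin{multline}\label{EScale}
\frac\theta{2\eps}|w|+(1+\theta)x-W(x)-W(y)+Rc^2+\ell(c+w+x-1)^2\\
+R\bigl(c+w+x+y-1+O(\eps)\bigr)^2\le e_*+O(\eps)(1+x+y).
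\end{multline}

We show that $s=x+y$ stays bounded.
Note that $W(x)+W(y)\le s^2/2+s$.
If $|w|\le s/2$, the terms containing $R$ add up to at least $\frac R2(s/2-2)_+^2$, and $R>4$.
If $|w|>s/2$, then $j\ge2$, and $\eps s\to0$ by the induction hypothesis.
In that case the first term of \eqref{EScale} is at least $s^2$.
Either way, \eqref{EScale} bounds $s$.
It then shows that $w\to0$ and that $c$ is bounded.
Every limit point of $(x,y,c)$ satisfies $e_R\le e_*$.
By Lemma \ref{LCell}, $x\to1$ and $y\to0$, which proves \eqref{EInd}.

For small $\eps$, all the $r_i$ are therefore positive.
By Lemma \ref{LStep}, every minimizer has at least $m$ jumps.
On the other hand,
\[
(b-a)\lambda/A_M=(b-a)\lambda/C_M=2(1+2\theta)m+4R.
\]
Letting $m\to\infty$ and then $\theta\to0$ shows that the factor $2$ is optimal.

Finally, approximate $g$ in $L^2$ by continuous non-decreasing functions with values between $\inf g$ and $\sup g$.
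By compactness and lower semicontinuity \cite[Propositions 2.3 and 2.4]{GKKOS}, their minimizers converge in $L^1$, along subsequences, to minimizers for $g$.
An $L^1$ limit of step functions with fewer than $m$ jumps has fewer than $m$ jumps.
So the minimizers for the continuous data eventually have at least $m$ jumps.
\end{proof}

\section{Minimizers for vector-valued data}\label{SVec}

In this section we adapt the preceding arguments to $\R^d$-valued functions.
Lemma \ref{LAv} holds without change.
Projection onto the closed convex hull of the essential range of $g$ replaces truncation.
It shows that the jumps of a minimizer are at most $\osc g$.

\begin{proof}[Proof of Theorem \ref{TVec}]
(i) Write the non-atomic part of $DU$ as $\nu\mu_0$, with $\mu_0\ge0$ and $|\nu|=1$.
Suppose that $\mu_0\ne0$.
Let $I$ be a short interval centred at a Lebesgue point of $\nu$ with respect to $\mu_0$.
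Let $\mu\le\mu_0$ be a multiple of the restriction of $\mu_0$ to $I$, with mass $h\in(0,M]$.
As in \eqref{EConc}, let $\tau$ have law $\mu/h$ and put
\[
v_\tau(x)=U(x)-\int_{(a,x)}\nu\,d\mu+h\nu(\tau)\chi_{(\tau,b)}(x).
\]
Lemma \ref{LAv} and \eqref{EK} give
\[
C_M\le\lambda\bigl(|I|+(b-a)\,\Ex|\nu(\tau)-\Ex\nu(\tau)|^2\bigr).
\]
The right-hand side tends to zero as $I$ shrinks, so $\mu_0=0$.

Let $x_1<\dots<x_m$ be any jump points, and let the unit vectors $\nu_j$ be the directions of the jumps.
Let $S_j$ be the reflection in $\nu_j^\perp$.
For a unit vector $e$, let $\varphi=S_j\cdots S_1e$ on $(x_j,x_{j+1})$ for $0\le j\le m$, where $x_0=a$ and $x_{m+1}=b$.
The jump of $\varphi$ at $x_j$ is parallel to $\nu_j$.
So the proof of Lemma \ref{LStab} applies and yields
\[
4\kappa\sum_{j=1}^m(\nu_j\cdot S_{j-1}\cdots S_1e)^2\le\lambda(b-a).
\]
Summing over $e$ in an orthonormal basis gives $4\kappa m\le d\lambda(b-a)$.

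(ii) Let $g(x)=\eps(x_1,x_2,0,\dots,0)$, with $\eps$ so small that $K(\rho)\ge3\rho/4$ for $\rho\le\osc g$.
Suppose that, for a sequence $\lambda\to\infty$, there are minimizers $U_\lambda$ without diffuse part.
Since $TV_{Kg}(U_\lambda)\le TV_K(g)=\sqrt2\eps|\Omega|$, we have $U_\lambda\to g$ in $L^2$.
The density of $DU_\lambda$ has rank one, so $|D_1U_\lambda^1+D_2U_\lambda^2|\le|DU_\lambda|$.
By lower semicontinuity,
\[
\varliminf_{\lambda\to\infty}TV_K(U_\lambda)\ge\tfrac34\cdot2\eps|\Omega|>\sqrt2\eps|\Omega|,
\]
which is a contradiction.
\end{proof}

\section{A sufficient condition for (K4)}\label{SSuff}

We close by checking that Theorem \ref{TMain} covers the energies which motivated the problem.
For a single-well potential $F$, the Kobayashi-Warren-Carter energy leads to
\begin{equation}\label{EKWC}
K(\rho)=\min_{0\le\xi\le1}\Bigl(\rho\xi^2+2\int_\xi^1\sqrt{F(\tau)}\,d\tau\Bigr);
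\end{equation}
see \cite[Section 5]{GKKOS}.

\begin{prop}\label{PSuff}
Suppose that $F>0$ on $[0,1)$, that $F(1)=0$, and that $\sqrt F$ is Lipschitz on $[0,1]$.
Then the function \eqref{EKWC} satisfies (K1)--(K3), and for every $M$ it satisfies (K4) with some $\kappa>0$.
\end{prop}

The Lipschitz condition is automatic for non-negative $F\in C^2(\R)$, since such a function satisfies $|F'|^2\le CF$ on compact sets.

\begin{proof}
As a minimum of non-decreasing affine functions, $K$ is concave and non-decreasing.
It is continuous and $K(0)=0$.
For $\rho>0$, the derivative in $\xi$ of the expression in \eqref{EKWC} is negative at $0$ and positive at $1$.
So any minimizer $\xi_\rho$ satisfies
\[
\rho=h(\xi_\rho),\qquad h(\xi)=\sqrt{F(\xi)}/\xi.
\]
Wherever $K$ is differentiable, $K'(\rho)=\xi_\rho^2$.
Since $\xi_\rho\to1$ as $\rho\to0$, (K3) holds.

For $\rho\le M$ we have $\xi_\rho\ge\xi_*$ for some $\xi_*>0$.
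Let $L$ be a Lipschitz constant of $h$ on $[\xi_*,1]$.
If $0<\rho<\rho'\le M$ are points of differentiability, then $\xi_\rho\ge\xi_{\rho'}$ by concavity, and
\[
K'(\rho)-K'(\rho')=\xi_\rho^2-\xi_{\rho'}^2\ge\frac{2\xi_*}L(\rho'-\rho).
\]
This is (K4) with $\kappa=2\xi_*/L$.
As $M$ is arbitrary, (K2) follows.
\end{proof}

\end{document}
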